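\documentclass[aps,letterpaper,nofootinbib,preprint,amsmath,amssymb,12pt]{revtex4}
\def\cQ{{\mathcal Q}}
\def\cN{{\mathcal N}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\BH}{{\rm BH}}

\begin{document}

\begin{center}
{\bf{\Large The Reach of Bose Statistics}}
\vskip 3mm
{\bf{\Large in AdS Black Hole Entropy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{ABSTRACT}
\bigskip
The canonical quantization of dust collapse suggests that a large AdS black hole is a Bose gas of shells, on equispaced levels that do not involve Newton's constant, $G$. Free gases have so far been matched to the black hole only at leading order in its size. We determine how far the match can go. In four or more dimensions the levels can be given positive multiplicities, proportional to $1/G$, for which Bose counting returns the Bekenstein-Hawking entropy up to an error exponentially small in the horizon radius. This is optimal. No ideal gas, whatever its spectrum or ground state, has an error that decays faster than exponentially, and none is exact on any range of masses. Among static charged and topological AdS black holes, an exact Bose gas exists precisely when there is no Hawking-Page transition.
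\vfill\eject

An explanation of black hole entropy \cite{bek,haw} in terms of constituents must say what they are and how they are counted. String theory \cite{sv} and loop quantum gravity \cite{abck} answer differently, and recent work on dust shells extracts the entropy from gravitational overlaps between states \cite{blms}. The simplest possibility is that the constituents are free particles. Its negative heat capacity rules this out for the Schwarzschild black hole. A large black hole in AdS space has a positive heat capacity, however, and for it the question is a quantitative one.

Vaz \cite{vaz}, building on work with Wijewardhana \cite{vw}, took up this question within the canonical quantization of spherical dust collapse. He found a $G$-independent, equispaced mass spectrum for large AdS black holes and argued that their shells are bosons. He proposed that $G$ returns through a duality of the Bose partition function, with the Schwarzschild limit as a ground state, and that the Hawking-Page transition \cite{hp} marks the end of the particle-like description. The resulting area law holds at leading order in the horizon radius and up to a numerical factor. Gases with power law spectra have also been matched to this leading term \cite{dh,kwz} and to black branes \cite{asv}, and free conformal fields give its power of the temperature though not its coefficient \cite{gkp}. To our knowledge no free gas has been matched beyond the leading term, and no limit is known on what one can achieve. In this essay we match all orders and show where the matching must stop.

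We work in $n+2\ge4$ dimensions, with $\hbar=k_B=1$. A black hole whose horizon radius is $x$, in units of the AdS radius $\ell$, has mass and entropy
\beq
M=\frac{n\Omega_n\ell^{n-1}}{16\pi G}\,x^{n-1}(1+x^2),\qquad S_\BH=\frac{\Omega_n\ell^n}{4G}\,x^n .
\label{bh}
\eeq
Its temperature has a minimum, $T_0=\sqrt{n^2-1}/2\pi\ell$, at $x_0=\sqrt{(n-1)/(n+1)}$. We take $T_0$ as the unit of energy and call $N\propto1/G$ the entropy at $x_0$. With $x=x_0e^\eta$, the temperature and entropy are
\beq
\tau=1/\beta=\cosh\eta,\qquad S_\BH=Ne^{n\eta}.
\label{eta}
\eeq

The quantization rule of \cite{vaz,vw} is $c_nML_h=2j+1$, where $j=0,1,\ldots$, the constant $c_n$ is a pure number whose value we will not need, and
\beq
L_h=\ell\int_0^1\frac{dv}{\sqrt{v^{1-n}-v^2}}\left[1+\frac1{x^2}\,\frac{1-v^{n-1}}{1-v^{n+1}}\right]^{-1/2}
\label{L}
\eeq
is the proper radius of the horizon. A microstate places $\cN_j$ shells on level $j$, and the total $\cQ=\sum_j(2j+1)\cN_j$ fixes the mass through $\cQ=c_nML_h$. We call this the exact rule. For large $x$ one has $L_h\to\pi\ell/(n+1)$. Replacing $L_h$ by this limit makes the mass itself additive and equispaced, and we call that the mass rule.

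Write $b(y)=-\ln(1-e^{-y})$, and let $r=2j+1$ run over the positive odd integers. With one Bose state per level, the partition function obeys the Hardy-Ramanujan duality \cite{hr},
\beq
\ln Z_1(\xi)=\sum_r b(r\xi)=\frac{\pi^2}{12\xi}-\frac{\ln2}2+\frac\xi{24}-\ln Z_1(2\pi^2/\xi).
\label{dual}
\eeq
In \cite{vaz,vw} the last term is replaced by a Schwarzschild partition function. But that term is a definite function of $\xi$ and cannot be chosen. In fact $\ln Z_1=\sum_{k\ge1}(2k\sinh k\xi)^{-1}\le\pi^2/12\xi$, so the entropy is at most $\pi\sqrt{\cQ/3}$. At fixed $x$ this is of order $G^{-1/2}$, which is too small. The levels must therefore be degenerate.

To compare with every alternative, we define an {\it ideal gas} as any mixture of Bose, Fermi and classical particles,
\beq
\ln Z=S_g-\beta M_g+\int_{m>0}\left[b(\beta m)\,d\rho_B+\ln(1+e^{-\beta m})\,d\rho_F+e^{-\beta m}d\rho_C\right].
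\label{gas}
\eeq
The positive measures $\rho_B,\rho_F,\rho_C$ and the ground state constants $S_g,M_g$ are arbitrary and may depend on $G$. The entropy of the gas is $S(M)=\inf_{\beta>0}(\beta M+\ln Z)$. Distinguishable shells without a Gibbs factor need not be considered, because their entropy eventually grows linearly in $M$ while $S_\BH\sim M^{n/(n+1)}$. We will prove three statements, for every $n\ge2$.

\medskip\noindent
{\bf (A)} {\it For either rule there are $G$-independent numbers $g_j$, lying between two positive multiples of $(2j+1)^{n-1}$, and a constant $\gamma_1>0$ with the following property. Give level $j$ the multiplicity $\lfloor Ng_j\rfloor$, and let $\Omega$ count the Bose microstates whose total $\cQ$ is at most that of the black hole of radius $x$. Then}
\beq
\lim_{G\to0}\frac{\ln\Omega}{S_\BH}=1+O(e^{-\gamma_1x})\qquad(x\to\infty).
\label{A}
\eeq

\noindent
{\bf (B)} {\it There is a finite $\gamma_2$, depending only on $n$, such that for every ideal gas and every $x_1\ge4$}
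\beq
\sup_{x\ge x_1}\left|\frac{S(M)}{S_\BH(M)}-1\right|>e^{-\gamma_2x_1}.
\label{B}
\eeq
{\it Moreover, no sequence of ideal gases has $S/S_\BH\to1$ on an interval of masses.}

\medskip\noindent
{\bf (C)} {\it A static Einstein-Maxwell AdS black hole with a spherical, flat or hyperbolic horizon, held at a fixed potential, has exactly the free energy of an ideal Bose gas if and only if it has no Hawking-Page transition.}
\medskip

We begin with (A). The ratio of polynomials in \eqref{L} lies between $0$ and $1$, so $L_h$ is analytic in $x^{-2}$ for $|x|>1$. Under either rule, $\cQ/N$ is then $x^{n+1}$ times an analytic function of $x^{-2}$ that is positive at $x=\infty$. Hence $\xi=dS_\BH/d\cQ$ is an odd analytic function of $1/x$ with a simple zero, and it can be inverted. The Legendre transform of the entropy therefore has the form
\beq
\phi(\xi)=\frac{S_\BH-\xi\cQ}{N}=\sum_{k\ge0}a_k\,\xi^{2k-n},\qquad a_0>0,
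\label{target}
\eeq
where the series converges for small $\xi$ and does not involve $G$. We seek positive $g_j$ for which
\beq
\phi_g(\xi)\equiv\sum_jg_j\,b(r\xi)=\phi(\xi)+O(e^{-\epsilon/\xi})
\label{goal}
\eeq
as $\xi\to0$, with some $\epsilon>0$. Positivity is the difficulty, since the $a_k$ have both signs.

Our tool is a twisted version of \eqref{dual},
\beq
W(\theta,\xi)\equiv\sum_r\cos(r\theta)\,b(r\xi)=\frac1\xi\sum_{p\in\mathbb Z}(-1)^pK\!\left(\frac{\theta+\pi p}\xi\right).
\label{twist}
\eeq
Here $K$ is smooth and even, and for $t>0$
\beq
K(t)=\frac12\sum_{k\ge1}\frac1{k^2+t^2}=\frac\pi{4t}-\frac1{4t^2}+K_e(t),\qquad K_e(t)=\frac{\pi}{2t\,(e^{2\pi t}-1)}.
\label{K}
\eeq
To derive \eqref{twist}, expand $b$ and sum over $r$, which gives $\sum_kk^{-1}{\rm Re}\,[2\sinh(k\xi+i\theta)]^{-1}$. Then insert $1/\sinh z=\sum_p(-1)^p/(z+i\pi p)$. Once consecutive values of $p$ are paired, the double sum converges absolutely and its order may be exchanged. At $\theta=0$ one recovers \eqref{dual}.

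Let $\chi=\cos$ for odd $n$ and $\chi=\sin$ for even $n$. We take the multiplicities in the form
\beq
g_j=r^{n-1}\int_{[0,1]}\chi(r\theta)\,d\omega(\theta),
\label{g}
\eeq
with a real weight $\omega$ that may have either sign. Then $\phi_g=\int B\,d\omega$, where $B=\sigma\,\partial_\theta^{n-1}W$ and $\sigma=(-1)^{\lfloor n/2\rfloor}$. For $|\theta|\le1$, separating the term $p=0$ in \eqref{twist} gives
\beq
B(\theta,\xi)=\sigma\,\xi^{-n}K^{(n-1)}(\theta/\xi)+u_0(\theta)+\xi\,u_1(\theta)+O(e^{-1/\xi}),
\label{block}
\eeq
with smooth $u_0$ and $u_1$. The remainder estimate also holds for its $\theta$ derivative. When $n$ is even every term is odd in $\theta$, so each may be integrated against $d\theta/\theta$.

Let $\simeq$ denote equality up to terms $c_0+c_1\xi+O(e^{-\epsilon/\xi})$ with constant $c_0,c_1$. We claim that, for fixed $0<\theta_0\le1$,
\beq
\int_0^{\theta_0}\theta^{s-1}B\,d\theta\simeq H(s)\,\xi^{s-n},\qquad
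H(s)=(-1)^{n-1}\sigma\,\frac\pi2\,(2\pi)^{n-s}\,\Gamma(s)\,\frac{\zeta(s-n)}{s-n}.
\label{mellin}
\eeq
This holds locally uniformly for ${\rm Re}\,s>0$ (for ${\rm Re}\,s>-1$ if $n$ is even), except at $s=n$ and $s=n+1$.

Indeed, the first term of \eqref{block} contributes $\sigma\xi^{s-n}\int_0^{\theta_0/\xi}t^{s-1}K^{(n-1)}dt$. By \eqref{K}, for large $t$ the function $K^{(n-1)}$ is a combination of $t^{-n}$ and $t^{-n-1}$ plus $O(e^{-2\pi t})$. The upper limit therefore produces only a constant, a term linear in $\xi$ and an exponentially small remainder. What is left is $\xi^{s-n}$ times the analytic continuation of $\sigma\int_0^\infty t^{s-1}K^{(n-1)}dt$. For $n-1<s<n$ we integrate by parts $n-1$ times and use
\[
\int_0^\infty t^{z-1}K(t)\,dt=\frac{\pi\,\zeta(2-z)}{4\sin(\pi z/2)}=\frac\pi2(2\pi)^{1-z}\,\Gamma(z-1)\,\zeta(z-1),\qquad z=s-n+1 ,
\]
where the second equality is the functional equation of $\zeta$. This yields $H(s)$.

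We can now assemble $\omega$ from four pieces.

(i) The leading term. Put $\alpha=2a_0/[(n-1)!\,\zeta(n+1)]$. For odd $n$ take a point mass $\alpha$ at $\theta=0$. For even $n$ take $(2\alpha/\pi)\,d\theta/\theta$ on $(0,1]$. In the first case $\sigma K^{(n-1)}(0)=\frac12(n-1)!\,\zeta(n+1)$, and in the second $H(0)=\frac\pi4(n-1)!\,\zeta(n+1)$. Either way $\int B\,d\omega\simeq a_0\xi^{-n}$. The contribution to $g_j$ is $\alpha r^{n-1}$ or $(2\alpha/\pi)\,r^{n-1}\,{\rm Si}(r)$. Since the sine integral obeys ${\rm Si}(r)\ge{\rm Si}(1)>0.9$, this is at least $\frac12\alpha r^{n-1}$.

(ii) The terms with $0<2k<n$. For odd $n$ we have $H(2k)\ne0$, and we take $a_k\theta^{2k-1}d\theta/H(2k)$ on $(0,\theta_0)$. For even $n$, $H$ has a simple zero at $2k$, inherited from a trivial zero of $\zeta$. We then take $a_k\theta^{2k-1}\ln\theta\,d\theta/H'(2k)$. By \eqref{mellin} or its $s$ derivative, this weight gives $a_k\xi^{2k-n}$ in the sense of $\simeq$.

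(iii) The terms with $2k\ge n+2$. On $(0,\theta_0)$ take $w(\theta)d\theta$, where
\beq
w(\theta)=\sum_{2k\ge n+2}\frac{a_k}{H(2k)}\,\theta^{2k-1}.
\label{w}
\eeq
The factor $\Gamma(2k)$ in $H(2k)$ makes $w$ an entire function of exponential type. As $w=O(\theta^{n+1})$, the two powers in \eqref{K} may be integrated separately, and they give only $c_0+c_1\xi$. Thus
\[
\int_0^{\theta_0}wB\,d\theta\simeq\sigma\xi^{-n}\int_0^\infty w(\theta)\,K_e^{(n-1)}(\theta/\xi)\,d\theta=\sum_{2k\ge n+2}a_k\,\xi^{2k-n}.
\]
Extending the integral to infinity costs $O(e^{-\epsilon/\xi})$. The last step uses $\sigma\int_0^\infty t^{s-1}K_e^{(n-1)}dt=H(s)$ for $s>n+1$, which follows by expanding $K_e$ in exponentials. Termwise integration is allowed because $K_e^{(n-1)}$ has a fixed sign and \eqref{target} converges absolutely. This use of a truncated Laplace integral is borrowed from the proof of the Borel-Ritt theorem \cite{balser}.

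The total variation of (ii) and (iii) tends to zero with $\theta_0$. We fix $\theta_0$ so that it is below $\alpha/8$.

(iv) The ground state terms. The one term of \eqref{target} not yet treated has $2k=n$ or $n+1$, so it is of the form $c_0+c_1\xi$. The weights (i)--(iii) therefore give $\phi+c_0+c_1\xi+O(e^{-\epsilon/\xi})$, for certain fixed numbers $c_0$ and $c_1$. We cancel these with point masses at $\theta=h$ and $\theta=2h$. By \eqref{K} and \eqref{block}, at fixed $\theta>0$ the function $B$ equals $U_0(\theta)+\xi U_1(\theta)$ up to an exponentially small remainder. As $\theta\to0$, $U_0$ and $U_1$ are asymptotic to nonzero multiples of $\theta^{-n}$ and $\theta^{-n-1}$. Multiply the two linear equations for the masses by $h^n$ and $h^{n+1}$. Their matrix then tends to one with rows proportional to $(1,2^{-n})$ and $(1,2^{-n-1})$, which is invertible. The masses are thus $O(h^n)$, and we fix $h$ so that their absolute values sum to less than $\alpha/8$.

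Since $|\chi|\le1$, equation \eqref{g} now gives $g_j\ge\frac14\alpha r^{n-1}$, together with an upper bound of the same form. This establishes \eqref{goal} with positive multiplicities.

It remains to count states. Let $q=\cQ/N$, and let $\xi_x$, of order $1/x$, be the value of $\xi$ for the black hole. The function $\xi q+\phi(\xi)$ has its minimum $S_\BH/N$ at $\xi_x$, and it exceeds this by an amount of order $x^n$ at $\xi_x/2$ and $2\xi_x$. By \eqref{goal}, the convex function $\xi q+\phi_g(\xi)$ has its minimum between these two points, and
\beq
s_g(q)\equiv\min_\xi\,[\xi q+\phi_g(\xi)]=S_\BH/N+O(e^{-\gamma_1x}).
\label{sg}
\eeq
With the integer multiplicities, $\ln Z=N\phi_g+O(\ln Z_1)$. The inequality $\Omega\le Ze^{\xi\cQ}$ then gives $\limsup N^{-1}\ln\Omega\le s_g$.

For the converse, take $\xi$ slightly above the minimizer. The total quantum number has mean $Nq'+O(1)$, with $q'$ slightly below $q$, and variance $O(N)$. By Chebyshev's inequality, half of the thermal weight lies within $O(\sqrt N)$ of $Nq'$. Hence $\ln\Omega\ge N[\xi q'+\phi_g(\xi)]-O(\sqrt N)$. Letting $q'\to q$ proves (A).

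The construction shows where the Schwarzschild limit really enters. At a given temperature there are a large and a small black hole, and by \eqref{eta} their partition functions are
\beq
\ln Z_\pm=\frac N{2\tau}\left[\frac{e^{\pm(n+1)\eta}}{n+1}-\frac{e^{\pm(n-1)\eta}}{n-1}\right],\qquad\eta>0 .
\label{Zpm}
\eeq
Therefore $Z_+=e^{NP(\tau)/\tau}Z_-^{-1}$, where $P$ is a polynomial, namely a combination of two Chebyshev polynomials. Because $\ln Z_-=O(\tau^{-n})$, under the mass rule the terms in (iii) are precisely $-N^{-1}\ln Z_-$. They arose from $K_e$, which is also the origin of the last term in \eqref{dual}. So the dual factor does reproduce the inverse partition function of the Schwarzschild-like black hole, as Vaz anticipated. It supplies corrections to the entropy, and not its leading term.

We turn to (B). The idea is that the energy variance of the black hole diverges at $\tau=1$, whereas that of an ideal gas is analytic in a half plane and cannot grow on cooling. In units of $N$ the two variances are
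\beq
V_\BH=\frac{n\tau^3\,(\tau+\sqrt{\tau^2-1})^n}{\sqrt{\tau^2-1}},\qquad
V=\frac1N\int m^2\left[\frac{d\rho_B}{4\sinh^2\frac{\beta m}2}+\frac{d\rho_F}{4\cosh^2\frac{\beta m}2}+e^{-\beta m}d\rho_C\right].
\label{V}
\eeq
The ground state has dropped out, and $V$ is nondecreasing in $\tau$. If $Z$ converges at all temperatures, $V$ is analytic for ${\rm Re}\,\tau>0$. With $\vartheta=|\arg\tau|$, it obeys
\beq
|V(\tau)|\le\frac1{\cos^2\vartheta}\,V\!\left(\frac{|\tau|}{\cos\vartheta}\right).
\label{cx}
\eeq
To see this, let $z=u+iv$ with $u>0$ and $|v|=u\tan\vartheta$. Then $|\sinh z|\ge\sinh u$, and we need only show that $|\cosh z|\ge\cos\vartheta\cosh u$. That inequality is equivalent to $|\sin v|\le\sin\vartheta\cosh u$, which is trivial if the right side is at least $1$. Otherwise $\tanh u<\cos\vartheta$, and so $|v|\le\tan\vartheta\sinh u\le\sin\vartheta\cosh u$.

Let $\tau_1$ and $M_1$ be the temperature and mass at $x_1$, so that $2\le\tau_1\le x_1/x_0$. Suppose that the left side of \eqref{B} is at most $\delta=e^{-\gamma\tau_1}$. We will reach a contradiction once $\gamma$ exceeds a number depending only on $n$, and then $\gamma_2=\gamma/x_0$ will do. Below, $C$ stands for positive constants that depend only on $n$.

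First we pass from the entropy to the variance. By convexity, $\ln Z=\sup_M(S-\beta M)$. For $\tau\ge2\tau_1$, the value of $S_\BH-\beta M$ at the black hole of temperature $\tau$ exceeds its value at $M_1$ by at least $N\tau^n/C$. For small $\delta$, the concave function $S-\beta M$ therefore has its supremum in $M>M_1$. So $\ln Z(\beta)$ lies between the two numbers $(1\pm\delta)\ln Z_+(\beta/(1\pm\delta))$, and
\[
|\ln Z-\ln Z_+|\le CN\delta\,\tau^n\qquad(\tau\ge2\tau_1).
\]
In particular $Z$ converges at all temperatures.

Now $V=N^{-1}\partial_\beta^2\ln Z$ is monotone. It therefore lies between the forward and backward second difference quotients of $N^{-1}\ln Z$ with step $\lambda\beta$. For $\lambda\le1/4$ and $\tau\ge3\tau_1$, both quotients differ from $V_\BH$ by at most $C(\lambda+\delta/\lambda^2)\tau^{n+2}$. Choosing $\lambda=\delta^{1/3}$ gives
\beq
|V-V_\BH|\le C\delta^{1/3}\tau^{n+2}\qquad(\tau\ge3\tau_1).
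\label{ray}
\eeq

Next we carry this estimate down to low temperatures. Put $Y=\sup_{\tau\ge1}V/\tau^{n+2}$. This is finite by \eqref{ray}, though for now it may depend on the gas. For ${\rm Re}\,\tau>1$ we have $1/\cos\vartheta\le|\tau|$, so \eqref{cx} gives $|V|\le Y|\tau|^{2n+6}$. The function
\[
D(\tau)=\tau^{-2n-7}\sqrt{\tau^2-1}\;(V-V_\BH)
\]
is thus analytic in this half plane and bounded there by $C(Y+1)$. On the ray $\tau\ge3\tau_1$ it is bounded by $C\delta^{1/3}$.

The two-constants theorem \cite{nev} says that an analytic function bounded by $a$ in a domain, and by $a\delta'$ on part of the boundary, is bounded by $a\delta'^{\,\varpi}$, where $\varpi$ is the harmonic measure of that part. We apply it to the half plane slit along the ray. At real $\tau\in(1,3\tau_1]$ the slit has harmonic measure
\[
\varpi=\frac2\pi\arcsin\frac{\tau-1}{3\tau_1-1}\ge\frac{2(\tau-1)}{3\pi\tau_1}.
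\]
The factor $\tau_1$ cancels against the one in $\delta$, and we obtain
\beq
|V-V_\BH|\le C(Y+1)\,\frac{\tau^{2n+7}}{\sqrt{\tau^2-1}}\;e^{-\gamma(\tau-1)/15}\qquad(1<\tau\le3\tau_1).
\label{down}
\eeq

Finally we remove the dependence on the gas. Use \eqref{ray} for $\tau\ge3\tau_1$, \eqref{down} for $2\le\tau\le3\tau_1$, and $V(\tau)\le V(2)$ for $1\le\tau\le2$. Together they give $Y\le C+(Y+1)f(\gamma)$, where $f$ depends only on $n$ and tends to zero as $\gamma\to\infty$. For large $\gamma$, therefore, $Y\le Y_0$, with $Y_0$ depending only on $n$.

Because $V_\BH$ diverges at $\tau=1$, we can fix $\tau_*\in(1,2)$ with $V_\BH(\tau_*)>2^{n+2}Y_0+1$. For larger $\gamma$ still, \eqref{down} makes $|V-V_\BH|<1$ at $\tau_*$. Then $V(\tau_*)>2^{n+2}Y_0$, contrary to the definition of $Y$. This proves \eqref{B}.

For the second part of (B), suppose $S/S_\BH\to1$ on an interval of masses. The interval cannot meet $x<x_0$, since $S$ is concave and $S_\BH$ is strictly convex there. The Legendre transform and the difference quotients then give $V\to V_\BH$ on an interval of $\beta<1$. Let $\beta_1$ be a point inside it. By monotonicity and \eqref{cx}, the functions $V$ are eventually analytic and locally uniformly bounded for ${\rm Re}\,\beta>\beta_1$. By Vitali's theorem they converge there to an analytic function, which must agree with $V_\BH$ up to $\beta=1$. This is impossible, because $V_\BH$ diverges at that point.

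The obstruction is thus the minimum temperature, and we can test this by removing it. Consider a horizon of curvature $\hat k=0,\pm1$, held at an electric potential $\Phi$ \cite{bir,cejm}. Its entropy and its energy $M-\Phi Q_e$, where $Q_e$ is the charge, are given by \eqref{bh} with two changes. The area $\Omega_n$ becomes that of the unit horizon, and $1+x^2$ becomes $\kappa+x^2$. Here $\kappa=\hat k-\Phi^2/\Phi_c^2$, and the constant $\Phi_c$ depends on the normalization of the charge. The free energy is proportional to $x^{n-1}(\kappa-x^2)$. It changes sign, giving a Hawking-Page transition, exactly when $\kappa>0$.

For $\kappa>0$ a rescaling of $x$ leads back to \eqref{bh}, so (B) excludes an exact gas. For $\kappa=0$ we have $\ln Z\propto\tau^n$, which is the known Bose gas with density of states $m^{n-1}$ \cite{dh,asv}. To finish (C) we must construct a gas for $\kappa<0$.

In this case let $N$ and $E_0$ be the entropy and energy at extremality, and measure energies in units of $\sqrt{|\kappa|}\,T_0$. Then $S_\BH=NX^n$, where $X=\tau+\sqrt{1+\tau^2}$. Define functions $h_p$ by
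\[
X^p=1+\int_0^\infty e^{-\beta u}h_p(u)\,du .
\]
The Laplace transform of $J_1(u)/u$ is $\sqrt{1+\beta^2}-\beta$, and $X^2=1+2X/\beta$. It follows that
\beq
h_0=0,\qquad h_1(u)=1+\int_0^u\frac{J_1(v)}v\,dv,\qquad h_p(u)=h_{p-2}(u)+2+2\int_0^uh_{p-1}(v)\,dv .
\label{rec}
\eeq
Poisson's integral, $J_1(v)/v=\frac2\pi\int_0^1\sqrt{1-t^2}\cos(vt)\,dt$, shows that $h_1'\ge-\frac12$. After an integration by parts it also gives
\[
h_1(u)=1+\frac2\pi\int_0^1\frac{t\,{\rm Si}(ut)}{\sqrt{1-t^2}}\,dt\ge1 .
\]
Hence $h_2\ge2$ and $h_2'=2h_1>0$, while $h_3'=h_1'+2h_2>0$. By induction, $h_n$ is positive and increasing for all $n\ge2$.

Integrating the entropy over the temperature, we find
\[
\ln Z=N-\beta E_0+N\int_0^\infty e^{-\beta u}\nu(u)\,du,\qquad\nu(u)=\int_0^1t\,h_n(tu)\,dt,
\]
and $\nu$ is again positive and increasing. (Inverse Laplace transforms of $Z$ itself for hyperbolic horizons were studied in \cite{hmsy}. Here we need that of $\ln Z$.) A Bose gas with density of states $N\rho(m)$ reproduces the last integral if $\nu(u)=\sum_kk^{-2}\rho(u/k)$. This is solved by M\"obius inversion, as in \cite{chen,gpp}:
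\beq
\rho(m)=\sum_{k\ge1}\frac{\mu(k)}{k^2}\,\nu(m/k)\;\ge\;[2-\zeta(2)]\,\nu(m)>0 .
\label{rho}
\eeq
All the sums converge absolutely, and the inequality uses only $\mu(k)\ge-1$ and the monotonicity of $\nu$. The density is positive and independent of $G$, and the extremal black hole serves as the ground state. This proves (C).

These results have definite limits. The multiplicities are inferred from the entropy and are not derived from the Wheeler-DeWitt equation. What we have shown is when positive ones exist and how accurate they can be. The exponents $\gamma_1$ and $\gamma_2$ have not been optimized. The lower bound (B) concerns gases in which the mass is additive, so it is under the mass rule that (A) is proved to be optimal.

Within those limits, the $G$-independent Bose spectrum of \cite{vaz} accounts for the entropy of a large black hole to all orders in $1/x$, provided that $G$ enters through the number of states on each level. The Hawking-Page transition does signal the failure of the particle-like description, since an exact gas exists if and only if the transition is absent. But the failure is not confined to one side of it. The cause is the minimum temperature, where the large black hole joins the Schwarzschild-like branch, and its effect persists, exponentially small, at every horizon radius.

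\end{document}
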